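\documentclass[a4paper]{article}
\usepackage{theorem}
\usepackage{amsmath,amssymb}
\title{Inertia in Oriented Lagrangian Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theorembodyfont{\slshape}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{ax}{Axiom}
\theorembodyfont{\upshape}
\newtheorem{defn}{Definition}
\newenvironment{proof}[1][Proof]{\paragraph{#1}}{\hfill$\diamond$\par\medskip}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\sd}{\mathbin{\Delta}}
\begin{document}
\maketitle

This paper extends the index theorem of Booth, Borovik, Gelfand and White
\cite{bbgw} to a full theory of inertia, and uses that theory to settle their
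problem of a combinatorial model for the Lagrangian Grassmannian. An oriented
Lagrangian matroid abstracts the signs of the principal minors of a real
symmetric matrix. The index theorem says that all increasing paths from a fixed
basis to the bases furthest from it contain the same number of sign changes. For
a matrix, this number counts the negative eigenvalues. The extension is most
easily described by starting from matrices.

Take a real symmetric matrix with rows and columns indexed by
$I=\{1,\ldots,n\}$. For $K\subseteq I$, let $n_+(K)$ and $n_-(K)$ be the numbers
of positive and negative eigenvalues of the principal submatrix on $K$, and put
$\nu(K)=|K|-n_+(K)-n_-(K)$. These functions have two local properties.
\begin{description}
\item[$(*)$] We have $n_+(\emptyset)=n_-(\emptyset)=0$ and $\nu\geqslant0$, and
each of $n_+$, $n_-$ grows by $0$ or $1$ when an element is added to $K$.
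\item[$(**)$] If $\nu(L)<\nu(K)$ and $|K\sd L|\leqslant3$, then
$\nu(K\sd\{i\})<\nu(K)$ for some $i\in K\sd L$.
\end{description}
Theorems~\ref{thm:main} and~\ref{thm:index} show that every oriented Lagrangian
matroid, representable or not, carries such a pair of functions relative to each
of its bases. They also give the converse: the pairs satisfying $(*)$ and $(**)$
correspond bijectively to the oriented Lagrangian matroids having $\emptyset$ as
a basis. The index of \cite{bbgw} is the single value $n_-(I)$.

The introduction of \cite{bbgw} proposes using these matroids to build a model,
on the lines of MacPherson \cite{macpherson}, of the variety $\Lambda_n$ of
Lagrangian subspaces of $\R^{2n}$. MacPherson's construction gives the order
complex of the poset $\cL_n$ of oriented Lagrangian matroids on $I$ under weak
maps. We prove that
\begin{center}
\emph{this complex is homotopy equivalent to a circle, for every $n\geqslant1$}
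\end{center}
(Theorem~\ref{thm:circle}). The natural map from $\Lambda_n$ is an isomorphism
on fundamental groups. So the model carries the Maslov class, which is given by
a formula in the indices, and it has no cohomology in higher degrees.

There is, however, a space which $\cL_n$ models faithfully. Chin \cite{chin} has
recently shown that every multiaffine real stable polynomial defines an oriented
Lagrangian matroid. We show that the inertia then counts real roots
(Theorem~\ref{thm:roots}), and that the resulting map from the projective space
of these polynomials to the model is a homotopy equivalence
(Theorem~\ref{thm:compare}). Moreover, Boege, Selover and Zubkov \cite{bsz} proved
that almost no uniform oriented Lagrangian matroids come from symmetric matrices.
We prove that almost all of them come from stable polynomials
(Theorem~\ref{thm:almost}).

Some ingredients are known. In the uniform case, where $\nu=0$,
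Theorem~\ref{thm:main} amounts to the correspondence with $3$-colourings of the
cube in \cite{bsz}. The function $\nu$ alone belongs to the rank theory of
$\Delta$-matroids; see Bouchet \cite{bouchet}, Brijder and Hoogeboom \cite{bh},
and Larson \cite{larson}. The simple connectivity of the $2$-skeleton of the
matroid polytope, behind Lemma~\ref{lem:potential}, is implicit in the proof of
the index theorem and is the main tool of Ding and Kim \cite{dk}. Other sources
are credited where they are used.

\section{Lagrangian Matroids}

Here we fix notation and recall what is needed from \cite{bbgw,book}. Results of
\cite{bbgw} are numbered as in the arXiv version.

\subsection{Bases and Polytopes}

Throughout, $n\geqslant1$. A set $K\subseteq I$ stands both for the admissible
set $K\cup(I\smallsetminus K)^*$ of \cite{bbgw} and for a vertex of the cube
$[0,1]^n$. We put $d(K,L)=|K\sd L|$, call $K$ and $L$ \emph{neighbours} if
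$d(K,L)=1$, and abbreviate $K\sd\{i\}$ to $K\sd i$. The face of the cube spanned
by $K$ and $L$ has vertex set
\[ [K,L]=\{U : K\sd U\subseteq K\sd L\}. \]

A \emph{Lagrangian matroid}, or $\Delta$-matroid, is a non-empty collection $\B$
of subsets of $I$, called \emph{bases}, with the following exchange property. For
$A,B\in\B$ and $i\in A\sd B$ there is $j\in A\sd B$, possibly equal to $i$, with
$A\sd\{i,j\}\in\B$. It is \emph{uniform} if every set is a basis, and \emph{even}
if the sizes of all bases have the same parity.

Let $P$ be the convex hull of the bases. By the Gelfand--Serganova theorem, the
ends of an edge of $P$ are at distance $1$ or $2$; the edge is called
\emph{short} or \emph{long} accordingly. Two bases at distance $2$ span an edge
exactly when at least one of their two common neighbours is not a basis
\cite[Theorem~2]{bbgw}.

Each function $d(K,\cdot)$ is the restriction of an affine function. We use two
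standard facts about polytopes. The graph of every face is connected, and an
affine function which is not minimal at a vertex decreases along some edge
leaving that vertex.

\subsection{Orientations}

Two equivalent definitions are given in \cite{bbgw}, one by axioms for a sign
function $s$ and one by the polytope. We use the second.

\begin{defn}
An \emph{orientation} of a Lagrangian matroid assigns a direction to each short
edge of $P$, so that equally many edges point each way around every
$2$-dimensional face.
\end{defn}

The sign function $s:\B\times\B\to\{\pm1\}$ is recovered as follows
\cite[Theorem~12]{bbgw}. Fix a basis $F$, and call $d(F,A)$ the \emph{height} of
$A$. Then $s(F,F)=1$, and $s(F,\cdot)$ changes sign along exactly two kinds of
edges: long edges whose ends have different heights, and short edges directed
towards $F$. In particular, for any one basis $F$, the function $s(F,\cdot)$
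determines the orientation.

\section{Inertia}

\begin{defn}
A \emph{potential} on a Lagrangian matroid is a function $\varphi:\B\to\Z$, with
$\varphi(A)\equiv|A|\pmod2$, which changes by $\pm1$ along short edges and is
constant along long edges.
\end{defn}

\begin{lem}\label{lem:potential}
Directing each short edge towards the larger value of $\varphi$ gives a bijection
from potentials, modulo even constants, to orientations. The signs are
\begin{equation}\label{eq:sign}
s(F,A)=(-1)^{(d(F,A)-\varphi(A)+\varphi(F))/2}.
\end{equation}
\end{lem}

\begin{proof}
Given directions on the short edges, consider the cellular $1$-cochain on $P$
with value $1$ on each directed short edge and $0$ on each long edge. The
directions form an orientation exactly when this is a cocycle. Since $P$ is
contractible, that happens exactly when it is the coboundary of an integer
function $\varphi$, unique up to a constant. Both $\varphi(A)$ and $|A|$ change
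parity precisely along short edges, so the constant can be chosen to make them
congruent.

The exponent in \eqref{eq:sign} is an integer which vanishes at $F$. Traverse an
edge so that the height does not fall. The exponent then rises by $1$ if the edge
is long and gains height, or is short and directed towards $F$. Otherwise it is
unchanged. This is the rule defining $s(F,\cdot)$.
\end{proof}

\begin{cor}
Every Lagrangian matroid is orientable. The orientation is unique if and only if
the matroid is even.
\end{cor}

\begin{proof}
The function equal to $0$ on bases of even size and $1$ on the others is a
potential. Its negative gives a different orientation if there is a short edge,
that is, if the matroid is not even. If there is no short edge, there is nothing
to choose.
\end{proof}

The even case of this is \cite[Corollary~4]{bbgw}. We now extend the potential
from the bases to the whole cube.

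\begin{defn}
A \emph{level function} is a map $h:2^I\to\Z$, with $h(\emptyset)$ even, whose
values at any two neighbours differ by exactly $1$. An \emph{inertia pair} is a
pair of level functions $f\leqslant g$ for which $\nu=(g-f)/2$ satisfies the two
axioms below.
\end{defn}

\begin{ax}\label{ax:zero}
The function $\nu$ takes the value $0$.
\end{ax}

\begin{ax}[Descent]\label{ax:descent}
If $\nu(L)<\nu(K)$ and $d(K,L)\leqslant3$, then $\nu(K\sd i)<\nu(K)$ for some
$i\in K\sd L$.
\end{ax}

Any level function has $h(K)\equiv|K|\pmod 2$. Hence the pointwise minimum
$h\wedge h'$ and maximum of two level functions are level functions. Also $\nu$
is integer valued, and changes by at most $1$ between neighbours.

\begin{thm}\label{thm:main}
Let $\varphi$ be a potential on a Lagrangian matroid $\B$. For $K\subseteq I$,
let $\nu(K)$ be the distance from $K$ to a nearest basis.
\begin{enumerate}
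\item The potential has the same value $\sigma(K)$ on all bases nearest to $K$.
\item The map $(\B,\varphi)\mapsto(f,g)=(\sigma-\nu,\sigma+\nu)$ is a bijection
from Lagrangian matroids with a potential to inertia pairs. Its inverse takes
$\B$ to be the collection on which $f=g$, and $\varphi$ to be their common value.
\item A level function $h$ extends $\varphi$ if and only if
$f\leqslant h\leqslant g$.
\end{enumerate}
Thus oriented Lagrangian matroids are the same as inertia pairs modulo even
constants.
\end{thm}

The proof is divided into four lemmas. The first two lead from matroids to pairs,
and the last two lead back.

\begin{lem}\label{lem:level}
The function $\sigma$ is well defined, and $\sigma\pm\nu$ are level functions.
\end{lem}

\begin{proof}
The bases nearest to $K$ are the vertices of the face of $P$ on which
$d(K,\cdot)$ is least. Their sizes have the same parity, so all edges of this
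face are long. Its graph is connected, so $\varphi$ is constant on it. Clearly
$\sigma(K)\equiv|K|+\nu(K)\pmod2$.

Let $K$ and $L$ be neighbours, with $\nu(K)\leqslant\nu(L)$. If
$\nu(L)=\nu(K)+1$, a basis nearest to $K$ is also nearest to $L$. Then
$\sigma(K)=\sigma(L)$, as required.

Otherwise $\nu(K)=\nu(L)=m$, say. For a basis $A$, the numbers $d(K,A)$ and
$d(L,A)$ are at least $m$ and differ by $1$. Their sum is therefore at least
$2m+1$, with equality exactly when $A$ is nearest to $K$ or to $L$. So the bases
nearest to $K$ and those nearest to $L$ together form the vertices of a face.
These two classes are non-empty and have opposite parities. Some edge of the face
joins them, and it must be short. Hence $\sigma(L)-\sigma(K)=\pm1$.
\end{proof}

\begin{lem}\label{lem:descent}
The distance $\nu$ to the bases of a Lagrangian matroid satisfies
Axiom~\ref{ax:descent}, with no restriction on $d(K,L)$.
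\end{lem}

\begin{proof}
Let $\nu(L)<\nu(K)$ and $S=K\sd L$. It suffices to find a basis nearest to $K$
which differs from $K$ at an element of $S$. Suppose that $A$ is nearest to $K$
and agrees with $K$ on $S$. The affine function
\[ \ell(B)=|(B\sd K)\smallsetminus S|=|(B\sd L)\smallsetminus S| \]
has value $\nu(K)$ at $A$, and minimum at most $\nu(L)$ on $P$. So there is an
edge $AA'$ with $\ell(A')\leqslant\nu(K)-1$. This edge changes at most two
coordinates, one of which lies outside $S$. Hence $A'$ differs from $K$ in at
most one element of $S$. As $d(K,A')\geqslant\nu(K)$, it differs in exactly one,
and $d(K,A')=\nu(K)$.
\end{proof}

\begin{lem}\label{lem:local}
In an inertia pair, Axiom~\ref{ax:descent} holds with no restriction on $d(K,L)$.
\end{lem}

\begin{proof}
Take a counterexample with $m=d(K,L)$ least, and put $k=\nu(K)$. Every
$U\in[K,L]$ other than $L$ has $\nu(U)\geqslant k$, since otherwise $K,U$ would be
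a smaller counterexample. It follows that $\nu(L)=k-1$.

Let $U\in[K,L]$ be different from $K$ and $L$. By minimality of $m$, we can step
from $U$ towards $L$ and lower $\nu$ by $1$. This can be repeated until $L$ is
reached, so $\nu(U)=k-1+d(U,L)$. For a neighbour $U$ of $K$, this gives
$k+m-2\leqslant k+1$. Thus $m\leqslant3$, contradicting the axiom.
\end{proof}

\begin{lem}\label{lem:restrict}
Suppose that $f\leqslant g$ are level functions, and that the sets on which they
agree form a Lagrangian matroid. Then their common restriction $\varphi$ is a
potential.
\end{lem}

\begin{proof}
Only a long edge $AB$ needs checking. Its ends have a common neighbour $K$ with
$f(K)<g(K)$. The number $\varphi(A)$ differs by $1$ from both $f(K)$ and $g(K)$,
so it equals $f(K)+1$. The same holds for $\varphi(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:level} and~\ref{lem:descent} prove part 1 and show that $(f,g)$
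is an inertia pair. It visibly determines $\B$ and $\varphi$ in the stated way.

Conversely, take an inertia pair and let $\B$ be the zero set of $\nu=(g-f)/2$.
This is non-empty by Axiom~\ref{ax:zero}. Let $A,B\in\B$ and $i\in A\sd B$. If
$K=A\sd i$ is not in $\B$, then $\nu(K)=1$, and Lemma~\ref{lem:local} gives
$j\in K\sd B$ with $A\sd\{i,j\}\in\B$. So $\B$ is a Lagrangian matroid, and
Lemma~\ref{lem:restrict} supplies its potential.

Starting from any $K$ and descending towards a fixed basis, we reach $\B$ in
$\nu(K)$ steps. No shorter path exists, because $\nu$ falls by at most $1$ at each
step. Hence $\nu$ is the distance to $\B$. At each step of the descent $f$ rises
by $1$ and $g$ falls by $1$, so $(f+g)/2=\sigma$. This proves part 2.

If $h$ extends $\varphi$, comparison with a nearest basis gives
$|h(K)-\sigma(K)|\leqslant\nu(K)$. The other implication in part 3 is immediate.
\end{proof}

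It remains to translate this into the language of the index.

\begin{defn}
For a basis $F$ and any $K\subseteq I$, the \emph{inertia} of $K$ relative to $F$
is the triple $(n_+(F,K),n_-(F,K),\nu(K))$, where
\[
n_+(F,K)=\frac{d(F,K)+f(K)-\varphi(F)}2,\qquad
n_-(F,K)=\frac{d(F,K)-g(K)+\varphi(F)}2 .
\]
\end{defn}

\begin{thm}\label{thm:index}
Let $F$ and $G$ be bases of an oriented Lagrangian matroid, and let
$K\subseteq I$.
\begin{enumerate}
\item The inertia of $K$ consists of non-negative integers with sum $d(F,K)$.
When $K$ moves one step away from $F$, each of $n_\pm(F,K)$ grows by $0$ or $1$.
\item Every basis $A$ of greatest height in $[F,K]$ has $n_\pm(F,A)=n_\pm(F,K)$.
\item On any edge path in $P$ from $F$ to a basis $A$, the number of sign changes
on rising edges, less the number on falling edges, is $n_-(F,A)$.
\item $n_\pm(F,G)+n_\pm(G,K)=n_\pm(F,K)+|(F\sd G)\cap(G\sd K)|$.
\end{enumerate}
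\end{thm}

\begin{proof}
Part 1 holds because $f$ and $g$ are level functions equal to $\varphi(F)$ at $F$.
For a basis $A\in[F,K]$ we have
\[ d(F,A)=d(F,K)-d(A,K)\leqslant d(F,K)-\nu(K). \]
Equality is attained, as we see by descending from $K$ towards $F$ with
Lemma~\ref{lem:descent}. So a basis $A$ of greatest height in $[F,K]$ is nearest
to $K$, and $\varphi(A)=\sigma(K)$. Substitution gives part 2. The number
$n_-(F,A)$ is the exponent in \eqref{eq:sign}, and its behaviour along edges,
found in Lemma~\ref{lem:potential}, gives part 3. Part 4 follows from the identity
$d(F,G)+d(G,K)-d(F,K)=2\,|(F\sd G)\cap(G\sd K)|$.
\end{proof}

The index theorem \cite[Theorems~5 and~9]{bbgw} is the case
$K=I\smallsetminus F$ of parts 2 and 3, for paths with no falling edges. Part 1 is
the analogue of Cauchy interlacing. Part 4 lifts the rule for changing the
fundamental basis from signs to integers; for $G\in[F,K]$ it is the analogue of
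Haynsworth's formula for Schur complements. Taking $F=\emptyset$ and
$\varphi(\emptyset)=0$, we have $f(K)=2n_+(K)-|K|$ and $g(K)=|K|-2n_-(K)$, and the
definition of an inertia pair becomes $(*)$ and $(**)$.

\section{Representations by Stable Polynomials}

Let $p=\sum_{K\subseteq I}a_Kx^K$ be a real multiaffine polynomial, where
$x^K=\prod_{j\in K}x_j$. It is \emph{stable} if it does not vanish when all the
$x_j$ lie in the open upper half-plane. The \emph{twist}
\[ p^F=\sum_K(-1)^{|F\smallsetminus K|}a_K\,x^{K\sd F} \]
is then also stable, being obtained by substituting $-1/x_j$ for $x_j$ when
$j\in F$ and clearing denominators. Br\"and\'en \cite[Corollary~3.3]{branden}
proved that the sets $K$ with $a_K\ne0$ form a Lagrangian matroid. Chin
\cite[Section~3]{chin} proved that
\[ s(F,K)=(-1)^{|F\smallsetminus K|}\,\mathrm{sign}(a_Fa_K) \]
is the sign function of an orientation of it. We denote this oriented Lagrangian
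matroid by $M(p)$. Twisting by $F$ transforms it by the reflection
$K\mapsto K\sd F$ of the cube.

If $U\in\Lambda_n$ is the row space of $(X,Y)$, with $XY^t$ symmetric, then
\[ p_U=\det\bigl(X\,\mathrm{diag}(x_1,\ldots,x_n)+Y\bigr) \]
is well defined up to a real scalar, and is well known to be stable. When $Y$ is
the identity, its coefficients are the principal minors of $X$. The column
exchanges of \cite[Section~4]{bbgw} act on $p_U$ as twists, so $M(p_U)$ is the
oriented Lagrangian matroid assigned there to $U$.

\begin{thm}\label{thm:roots}
Let $p$ be stable, let $F$ be a basis of $M(p)$, and write
$p^F/a_F=\sum_Lc_Lx^L$. For every $K\subseteq I$, the polynomial
\[ \chi_K(\lambda)=\sum_{L\subseteq F\sd K}(-1)^{|L|}c_L\,\lambda^{d(F,K)-|L|} \]
has $n_+(F,K)$ positive roots, $n_-(F,K)$ negative roots, and a root of
multiplicity $\nu(K)$ at $0$.
\end{thm}

\begin{proof}
After twisting and scaling, we may assume $F=\emptyset$ and $a_\emptyset=1$. Write
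$\ii=\sqrt{-1}$. Let $i\notin K$, and set the variables outside $K\cup\{i\}$ to
zero. The constant term survives, so the result is stable by Hurwitz's theorem.
Put $x_j=-1/\lambda$ for $j\in K$ and $x_i=-1/(\lambda+\ii)$, and multiply by
$\lambda^{|K|}(\lambda+\ii)$. We obtain $\chi_{K\cup\{i\}}+\ii\chi_K$, which
therefore has no root in the open upper half-plane. By the Hermite--Biehler
theorem, the monic polynomials $\chi_K$ and $\chi_{K\cup\{i\}}$ have only real
roots, and these weakly interlace.

Let $r_+(K)$ and $r_-(K)$ count the positive and negative roots of $\chi_K$.
Interlacing shows that
\[ f'(K)=2r_+(K)-|K|,\qquad g'(K)=|K|-2r_-(K) \]
are level functions. Half their difference is the multiplicity of the root $0$.
The product of the roots is $a_K$, so $f'$ and $g'$ agree exactly on the bases. By
Lemma~\ref{lem:restrict} they define a potential. By \eqref{eq:sign}, its signs
relative to $\emptyset$ are $(-1)^{r_-(K)}=\mathrm{sign}(a_K)$, so it is a
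potential of $M(p)$.

Theorem~\ref{thm:main} now gives $f\leqslant f'\leqslant g'\leqslant g$. On the
other hand, $a_L=0$ whenever $d(K,L)<\nu(K)$, so $\lambda^{\nu(K)}$ divides
$\chi_K$. Thus $g'-f'\geqslant g-f$, which forces $f'=f$ and $g'=g$.
\end{proof}

For a symmetric matrix, the $\chi_K$ are the characteristic polynomials of its
principal submatrices. The case $K=I\smallsetminus F$ then recovers
\cite[Theorem~11]{bbgw}.

As an example, take $n=3$ and the bases $\emptyset,12,13,23$. The potential is
constant, and the inertia of $I$ relative to $\emptyset$ is $(1,1,1)$. No real
symmetric matrix has these bases, since a $3\times3$ symmetric matrix whose zero
entries are exactly the diagonal ones is non-singular. The stable polynomial
$1-x_1x_2-x_1x_3-x_2x_3$ does have them, and $\chi_I=\lambda^3-3\lambda$.

\section{The Poset of Oriented Lagrangian Matroids}

\begin{defn}
The poset $\cL_n$ consists of the oriented Lagrangian matroids on $I$. We put
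$M\leqslant M'$ if every basis of $M$ is a basis of $M'$ and the sign function of
$M$ is the restriction of that of $M'$. Its order complex is written $|\cL_n|$.
\end{defn}

\begin{thm}\label{thm:circle}
For every $n\geqslant1$, the complex $|\cL_n|$ is homotopy equivalent to a circle.
\end{thm}

We show that inertia pairs form a contractible covering space. Let
$\widetilde\cL_n$ be the set of all inertia pairs, ordered by
\[ (f,g)\leqslant(f',g')\quad\text{if and only if}\quad
f\leqslant f'\leqslant g'\leqslant g. \]

\begin{lem}\label{lem:cover}
The map $|\widetilde\cL_n|\to|\cL_n|$ is a regular covering with group $\Z$, whose
generator adds $2$ to both functions.
\end{lem}

\begin{proof}
By part 3 of Theorem~\ref{thm:main}, $(f,g)\leqslant(f',g')$ holds exactly when
$\varphi'$ extends $\varphi$. In that case $M\leqslant M'$, by \eqref{eq:sign}.

Conversely, let $M\leqslant M'$ have potentials $\varphi$ and $\varphi'$, and let
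$AB$ be an edge of the polytope of $M$. Since $s(A,B)=s'(A,B)$, formula
\eqref{eq:sign} gives
\[ \varphi'(B)-\varphi'(A)\equiv\varphi(B)-\varphi(A)\pmod4 . \]
The left side has absolute value at most $d(A,B)$, because $\varphi'$ extends to a
level function. For a short edge, both sides are $\pm1$. For a long edge, the
right side is $0$ and the left side is $0$ or $\pm2$. In both cases the two sides
are equal. Thus $\varphi'-\varphi$ is constant on the bases of $M$.

It follows that each potential of $M$ extends to exactly one potential of $M'$,
and each potential of $M'$ restricts to one of $M$. So a chain in $\cL_n$ lifts
uniquely once the lift of any one of its members is chosen. Hence the map is a
covering, and translation acts simply transitively on its fibres.
\end{proof}

Call a pair of level functions $a\leqslant b$ \emph{sparse} if the sets on which
they differ include no two neighbours. A sparse pair is an inertia pair, since all
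neighbours of a set with $\nu>0$ have $\nu=0$. The underlying matroids are those
used by Funk, Mayhew and Noble \cite{fmn} to count $\Delta$-matroids. For any level
functions $f\leqslant g$, let $\cC[f,g]$ be the subposet of sparse pairs with
$f\leqslant a\leqslant b\leqslant g$.

The sparse pairs are the cells of a component of the Hom complex from the graph of
the cube to an infinite path. Contractibility results for such complexes are known
\cite{fiknsz,matsushita}; we give a direct proof of the version needed here.

\begin{lem}\label{lem:contract}
The complex $|\cC[f,g]|$ is contractible.
\end{lem}

\begin{proof}
We use induction on $\sum_K(g(K)-f(K))$. If $f=g$, the complex is a point.
Otherwise, among the sets $V$ with $f(V)<g(V)$, choose one with $g(V)$ greatest. If
a neighbour $U$ had $g(U)=g(V)+1$, then $f(U)=g(U)$, and so $f(V)\geqslant g(V)$.
Hence $g(U)=g(V)-1$ for all neighbours $U$ of $V$. Lowering $g(V)$ by $2$ therefore
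gives a level function $g'\geqslant f$. Define
\[ \alpha(a,b)=(a\wedge g',\,b),\qquad \beta(a,b)=(a\wedge g',\,b\wedge g'). \]
The pair $\beta(a,b)$ is sparse, since its two functions agree wherever $a$ and $b$
do. The pair $\alpha(a,b)$ equals $(a,b)$ unless $a(V)=g(V)$. In that case every
neighbour $U$ of $V$ has
\[ g(V)-1\leqslant a(U)\leqslant b(U)\leqslant g(U)=g(V)-1, \]
so $\alpha(a,b)$ is again sparse.

Thus $\alpha$ and $\beta$ are order-preserving maps of $\cC[f,g]$ to itself, with
$\mathrm{id}\geqslant\alpha\leqslant\beta$. Comparable order-preserving maps are
homotopic. So the identity is homotopic to $\beta$, whose image lies in the
contractible complex $|\cC[f,g']|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
Let $\cC$ be the poset of all sparse pairs. Every finite subset of $\cC$ lies in
some $\cC[f,g]$, so $|\cC|$ is contractible. Quillen's fibre theorem
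\cite[Proposition~1.6]{quillen} says that an order-preserving map $u$ is a homotopy
equivalence if all the posets $\{x:u(x)\geqslant y\}$ are contractible. For the
inclusion of $\cC$ in $\widetilde\cL_n$ and $y=(f,g)$, this poset is $\cC[f,g]$.
Hence $|\widetilde\cL_n|$ is contractible. By Lemma~\ref{lem:cover}, $|\cL_n|$ is a
$K(\Z,1)$.
\end{proof}

The same argument gives the local structure.

\begin{cor}
The order complex of $\{M'\in\cL_n:M'>M\}$ is a $(k-1)$-sphere if $M$ is sparse
with $k$ non-bases, and is contractible if $M$ is not sparse.
\end{cor}

\begin{proof}
Lift $M$ to $(f,g)$. If this pair is sparse, each non-basis can independently
receive its lower value, receive its upper value, or remain a non-basis. So we have
the face poset of the boundary of a $k$-dimensional cross-polytope. If the pair is
not sparse, the poset contains $\cC[f,g]$, and Quillen's theorem applies to this
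inclusion.
\end{proof}

The class of a loop can be computed from indices. Let $M_0,M_1,\ldots,M_k=M_0$ be a
closed edge path in $|\cL_n|$. Choose a common basis $F_j$ of $M_{j-1}$ and $M_j$,
and put $F_{k+1}=F_1$. When the path is lifted, the potential of $M_0$ returns
increased by $2m$, where
\begin{equation}\label{eq:maslov}
m=\sum_{j=1}^k\Bigl(\tfrac12\,d(F_j,F_{j+1})-n_-^{M_j}(F_j,F_{j+1})\Bigr).
\end{equation}
Indeed, twice the $j$th term is the change in the potential of $M_j$ from $F_j$ to
$F_{j+1}$. So $m$ defines an isomorphism $\pi_1|\cL_n|\to\Z$.

We now compare the model with geometry. Let $\cS_n$ be the space of real
multiaffine stable polynomials in $n$ variables, modulo real scalars. Like
$\Lambda_n$, it is a compact semialgebraic set. Give $\cL_n$ the topology whose
open sets are the upper sets. Non-zero coefficients keep their signs under small
perturbations, so $p\mapsto M(p)$ is continuous. McCord \cite{mccord} constructed a
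natural weak homotopy equivalence $|\cL_n|\to\cL_n$. We thus have maps
\[ \Lambda_n\longrightarrow\cS_n\longrightarrow|\cL_n|, \]
the second being defined up to homotopy.

\begin{thm}\label{thm:compare}
The map $\cS_n\to|\cL_n|$ is a homotopy equivalence. The map $\Lambda_n\to|\cL_n|$
is an isomorphism on fundamental groups, and \eqref{eq:maslov} is the Maslov index
of a loop, up to the choice of sign convention.
\end{thm}

\begin{proof}
We first retract $\cS_n$ onto a circle, using classical results; compare
\cite[Remark~3.18]{av}, where the corresponding space of Lee--Yang polynomials is
noted to be connected and not contractible. Substitute $x_j=\ii(1-z_j)/(1+z_j)$ in
$p$ and multiply by $\prod_j(1+z_j)$. This identifies real multiaffine stable
polynomials with the polynomials $\sum_Kb_Kz^K$ which have no zero in the open unit
polydisc and satisfy $b_{I\smallsetminus K}=\overline{b_K}$. Here
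$b_\emptyset=p(\ii,\ldots,\ii)\ne0$.

The Lee--Yang theorem says that $\sum_Kt^{|K|(n-|K|)}z^K$ has no zero in the open
polydisc for $0\leqslant t\leqslant1$. The Hadamard--Schur product theorem says that
the coefficientwise product of two multiaffine polynomials with no zero there again
has none. Both are proved in \cite{bb}. Consequently
\[ \sum_Kt^{|K|(n-|K|)}\,b_K\,z^K,\qquad 1\geqslant t\geqslant0, \]
retracts $\cS_n$ by deformation onto the circle of polynomials
$b+\overline{b}z^I$, with $b\in\C^*/\R^*$. So $p\mapsto p(\ii,\ldots,\ii)$ is a
homotopy equivalence $\cS_n\to\C^*/\R^*$. On $\Lambda_n$ this map is
$U\mapsto\det(Y+\ii X)$. That is the map which defines the Maslov index, and it is
an isomorphism on fundamental groups \cite{arnold}.

The loop $p_\theta=\cos\theta+x_1\sin\theta$, for $0\leqslant\theta\leqslant\pi$,
therefore generates $\pi_1(\cS_n)$. Its image goes once around a $4$-cycle in
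$|\cL_n|$. At first $\emptyset$ is the only basis, say with
$\varphi(\emptyset)=0$. Then $\{1\}$ appears, with $\varphi(\{1\})=1$. At
$\theta=\pi/2$ the basis $\emptyset$ disappears, and it returns with
$s(\emptyset,\{1\})=-1$, so that now $\varphi(\emptyset)=2$. Hence $m=1$. The map
$\cS_n\to|\cL_n|$ is thus an isomorphism on fundamental groups between two spaces
homotopy equivalent to circles, and all the assertions follow.
\end{proof}

\begin{cor}
The complex $|\cL_n|$ is homotopy equivalent to $\Lambda_n$ only when $n=1$.
\end{cor}

\begin{proof}
The closed manifold $\Lambda_n$ has non-zero mod $2$ homology in degree $n(n+1)/2$,
and $\Lambda_1$ is a circle.
\end{proof}

Negating the $j$th columns of both $X$ and $Y$ does not change $M(p_U)$, so one
might hope instead for a model of $\Lambda_n/\{\pm1\}^n$. This fails for
$n\geqslant3$. The group lies in the connected group $U(n)$, so the quotient has the
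same rational cohomology as $\Lambda_n$, and this is non-zero in degree $5$
\cite{fuks}.

\section{Uniform Oriented Lagrangian Matroids}

By Theorem~\ref{thm:main}, uniform oriented Lagrangian matroids are level functions
modulo even constants. Galvin \cite{galvin} proved that the number of these is
\begin{equation}\label{eq:galvin}
(2e+o(1))\,2^{2^{n-1}} .
\end{equation}
The proportion represented by symmetric matrices tends to $0$ \cite{bsz}.

\begin{thm}\label{thm:almost}
The proportion of uniform oriented Lagrangian matroids on $I$ which have the form
$M(p)$, for a stable polynomial $p$, tends to $1$ as $n\to\infty$.
\end{thm}

We construct polynomials for the level functions which are almost constant on the
sets of even size, and then count these functions.

\begin{lem}\label{lem:build}
Let $k\geqslant0$ and $m\geqslant3$ satisfy $2^m>4k$. Let $\cD$ be a collection of
$k$ sets of even size, at pairwise distances at least $2m+2$. Let $h$ be a level
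function equal to $\pm2$ on $\cD$ and to $0$ on all other sets of even size. Then
$h$ is a potential of $M(p)$ for some stable $p$.
\end{lem}

\begin{proof}
By \eqref{eq:sign}, we need a stable polynomial in which each $a_K$ has sign
$\varepsilon_K=(-1)^{(|K|-h(K))/2}$. Encode a polynomial as
\[ \Phi=\sum_Ka_Kw_K,\qquad
w_K=\prod_{l\in K}\sin\theta_l\prod_{l\notin K}\cos\theta_l . \]
For $i\ne j$, write
$\Phi=(\cos\theta_i,\sin\theta_i)\,N_{ij}\,(\cos\theta_j,\sin\theta_j)^t$, where the
$2\times2$ matrix $N_{ij}$ depends on the remaining angles. Br\"and\'en's criterion
\cite[Theorem~5.6]{branden} states that a non-zero real multiaffine $p$ is stable if
and only if $\partial_ip\,\partial_jp-p\,\partial_i\partial_jp\geqslant0$ on $\R^n$
for all $i\ne j$. In our notation this reads $\det N_{ij}\leqslant0$. If these
inequalities are everywhere strict, then by compactness all nearby polynomials are
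stable too.

Consider
\[ \Phi_\delta=\cos(\theta_1+\cdots+\theta_n)
-\sum_{V\in\cD}(-1)^{|V|/2}w_V
+\delta\sum_{V\in\cD}\sum_{l\in I}\varepsilon_{V\sd l}\,w_{V\sd l}. \]
The cosine is the sum of $(-1)^{|K|/2}w_K$ over the sets of even size. So, for
$\delta>0$, each coefficient either has the required sign or is zero. It suffices to
show that $\det N_{ij}<0$ everywhere for small $\delta>0$, since the zero
coefficients can then be perturbed. Fix $i$ and $j$.

First take $\delta=0$. The cosine contributes to $N_{ij}$ an orthogonal matrix of
determinant $-1$. Each $V\in\cD$ contributes a matrix of operator norm $v_V$, the
absolute value of the product of the factors of $w_V$ with $l\ne i,j$. Hence
$\det N_{ij}<0$ wherever $\sum_Vv_V<1$.

To bound this sum when $k>0$, choose $V$ with $v_V$ greatest. Write its squared
factors as $1-y_l$, and put $y=1-v_V^2$, so that $0\leqslant y_l\leqslant y$. Any
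other $W\in\cD$ differs from $V$ in at least $2m$ of the remaining coordinates, and
there its squared factors are the $y_l$. This gives $v_W\leqslant y^m$. It also gives
$v_W^4\leqslant v_V^2v_W^2\leqslant4^{-2m}$, since $y_l(1-y_l)\leqslant\frac14$.
Therefore $v_W\leqslant\min(y,\frac12)^m\leqslant2^{1-m}y$, and
\[ \sum_{W\in\cD}v_W\leqslant1-\frac y2+2^{1-m}ky . \]
This is less than $1$ unless $y=0$. So $\det N_{ij}<0$ except at the finitely many
points of the torus where some $v_V=1$.

Move such a point to the origin by shifting the angles: by an odd multiple of $\pi/2$
for $l\in V$, and by a multiple of $\pi$ otherwise. This preserves $\det N_{ij}$, and
up to an overall sign it is the twist by $V$. Since $h$ is constant on the neighbours
of $V$, their twisted coefficients are all equal. Up to sign, $\Phi_\delta$ becomes
\[ \cos(\theta_1+\cdots+\theta_n)-w_\emptyset+c\sum_{l\in I}w_{\{l\}},
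\qquad c=\pm\delta, \]
together with terms from the other members of $\cD$. These vanish to order at least
$2m-1\geqslant3$ in the remaining angles. Put $S=\sum\theta_l$ and
$R=\sum\theta_l^2$, the sums being over $l\ne i,j$. Modulo terms of order three in
$\delta$ and these angles,
\[ N_{ij}=\begin{pmatrix}\frac12(R-S^2)+cS & c-S\\ c-S & -1+\frac12S^2\end{pmatrix},
\qquad -\det N_{ij}=\tfrac12\bigl(c^2+(c-S)^2+R\bigr). \]
This quadratic form is positive definite. So $\det N_{ij}<0$ on a fixed neighbourhood
of each exceptional point, for all small $\delta>0$. Outside these neighbourhoods the
same holds by compactness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Fix $k$, and fix $m$ as in Lemma~\ref{lem:build}. As $n\to\infty$ there are
$(1+o(1))\,2^{(n-1)k}/k!$ choices of $\cD$, and $2^k$ choices of $h$ on $\cD$. These
determine $h$ on the $kn$ neighbours of members of $\cD$. On each of the other
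$2^{n-1}-kn$ sets of odd size, $h$ may freely be $1$ or $-1$. The lemma thus provides
\[ (1+o(1))\,2^{2^{n-1}}/k! \]
different matroids $M(p)$. Twisting by $\{1\}$ provides as many again, with the roles
of even and odd sizes exchanged.

Do this for all $k\leqslant k_0$. A level function counted twice is constant on each
parity class apart from at most $k_0$ sets, and up to translation there are only
$2^{O(k_0n)}$ of these. By \eqref{eq:galvin}, the lower limit of the proportion is at
least $e^{-1}\sum_{k\leqslant k_0}1/k!$. Now let $k_0\to\infty$.
\end{proof}

We do not know whether every uniform oriented Lagrangian matroid comes from a stable
polynomial.

\end{document}
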